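\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\begin{frontmatter}

\title{An analytic approximation to the Diffusion Coefficient of the periodic Lorentz Gas, uniform across the horizon threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite-time diffusion coefficient of the triangular Lorentz gas is proved to equal $A\ln t+B$, with an error that decays as a power of $t$ uniformly on compact sets of spacings, including those at which a corridor opens. The coefficient $A$ is in closed form. The coefficient $B$ is continuous in the spacing and is an exponentially convergent series that begins with the uncorrelated-flight estimate of Angstmann and Morriss. A Brownian limit is proved with the same uniformity, and describes the whole crossover from normal diffusion to superdiffusion. The probability of a long flight, previously fitted, is found exactly.
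\end{abstract}

\end{frontmatter}

\section{Introduction}

A diffusion coefficient condenses the long-time spreading of a particle into one number. The periodic Lorentz gas, in which a point particle is reflected by a lattice of hard disks, is one of the few mechanical systems where this number can be related rigorously to the equations of motion. On the triangular lattice the spreading is normal for closely spaced disks. It becomes faster than linear once the spacing allows a free corridor.

The two regimes have been studied separately. For finite horizon, Machta and Zwanzig \cite{MZ} estimated the diffusion coefficient from a random walk between traps. Klages and Dellago \cite{KD}, Klages and Korabel \cite{KK} and Gilbert and Sanders \cite{GS} added memory to that walk. Angstmann and Morriss \cite{AM} started from the statistics of single flights, and their formula is reviewed in section \ref{am}. Bunimovich, Sinai and Chernov \cite{BS,BSC} proved that the diffusion is normal, and Chernov and Dolgopyat \cite{BBM} proved log-Lipschitz dependence on the position of a scatterer within this regime.

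For infinite horizon, Bleher \cite{Bl} predicted a Gaussian limit on the scale $\sqrt{t\ln t}$. This was proved for a fixed table by Sz\'asz and Varj\'u \cite{SV} and by Dolgopyat and Chernov \cite{DC}. The second moment grows with twice the variance of that Gaussian \cite{De,BCD}. Cristadoro, Gilbert, Lenci and Sanders \cite{CGLS1,CGLS2} argued from simulations and a L\'evy walk model that a normal term dominates the logarithmic one for a very long time when the corridors are narrow. Zarfaty et al.\ \cite{Za} also used a L\'evy walk to obtain finite-time corrections. B\'alint, Bruin and Terhesiu \cite{BBT} proved a limit theorem in which the disks shrink as time grows. Demers and Zhang \cite{DZ13} showed that the statistics of H\"older observables of the collision map survive the opening of a corridor. The flight is not such an observable, and its variance becomes infinite at that point.

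We know of no result on the displacement that holds through the threshold between the regimes. Here we prove two, for the mean square displacement (Theorem \ref{th1}) and for the law of the trajectory (Theorem \ref{th2}). Neither requires any relation between the time and the distance from the threshold.

\section{Lorentz Gas Parameters}

Disks of unit radius are centred on a triangular lattice $\Lambda$ of side $a=2+w$ and cell area $V=\sqrt3a^2/2$. The particle has unit speed. A collision is labelled by $x=(s,\varphi)$, where $s$ is the polar angle of the point of impact and $\varphi\in[-\pi/2,\pi/2]$ is the angle from the normal to the outgoing velocity $\be$. The particle leaves in the direction $\theta=s+\varphi$, having come from the direction $s-\varphi$. For every $w$ the collision map $T=T_w$ preserves
\begin{equation}
d\mu=\frac{\cos\varphi\,ds\,d\varphi}{4\pi}=\frac{d\theta\,d(\sin\varphi)}{4\pi}.
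\end{equation}
We write $\langle f\rangle$ for the $\mu$-average, $\langle f;E\rangle$ for the integral over a set $E$, and $\|f\|_p$ for the norm in $L^p(\mu)$.

The flight that starts at $T^nx$ is a vector $\br_n$ of length $r_n\ge w$. It joins two disks whose centres are a distance $\rho_n$ apart, so $\rho_n-2\le r_n\le\rho_n$. The index $0$ is often dropped. The mean free path is $\bar r=\langle r\rangle=(V-\pi)/2$.

The equilibrium measure $\nu$ of the flow is obtained by choosing $x$ with weight $r/\bar r$ and starting at a uniformly distributed point of its flight. Its average is denoted by $\E$. If $\Delta\br(t)$ is the displacement, the finite-time diffusion coefficient is
\begin{equation}
D(w,t)=\frac{\E|\Delta\br(t)|^2}{4t}.
\end{equation}

The disks form rows parallel to any primitive vector $\bv\in\Lambda$, and adjacent rows leave a corridor of width $d_{\bv}=V/|\bv|-2$ when this number is positive. The first corridors open at $w_\infty=4/\sqrt3-2$. We define
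\begin{equation}\label{A}
A(w)=\frac{1}{8\pi\bar r}\sum_{\bv\ \mathrm{primitive},\ d_{\bv}>0}|\bv|\,d_{\bv}^2 .
\end{equation}
This finite sum is continuous in $w$ and vanishes exactly when $w\le w_\infty$.

Throughout, $w$ lies in an arbitrary compact interval $J\subset(0,\infty)$. The positive constants $c$, $C$, $\vartheta<1$, and those implied by $O(\cdot)$, may change from line to line. They may depend on $J$ but never on $w$.

\section{\label{am}The Angstmann and Morriss Result}

For $w<w_\infty$ each flight is either short, ending on a nearest neighbour, or long, ending on a second neighbour. Angstmann and Morriss \cite{AM} first neglect the correlations between flights, which gives
\begin{equation}\label{am1}
D\approx\frac{\langle r^2\rangle}{4\langle r\rangle}.
\end{equation}
They then treat the two flight lengths as parameters, fix the long one at its geometric minimum, and minimise over the short one. The outcome can be written as
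\begin{equation}\label{am2}
D_{\mathrm{AM}}=\frac{\sqrt3a-2}{2}\,\frac{\sqrt{P_l}}{1+\sqrt{P_l}},
\end{equation}
where the probability $P_l$ of a long flight is fitted to simulations by $w^{2(\sqrt3-1)}/\sqrt3$.

Equation (\ref{am2}) reproduces the numerical data well, but it has no error estimate and does not apply beyond $w_\infty$, where (\ref{am1}) is infinite. We return to (\ref{am1}), cut the flights off at the observation time, and restore the correlations.

\section{Probabilities}

No fit is needed for $P_l$. Let $w\le w_\infty$ and $\alpha_0=\arccos(2/a)\le\pi/6$. A flight to a second neighbour $\bv$ crosses the gap between the two disks that flank the segment $[0,\bv]$, and no other disk is close enough to obstruct it. The lines through this gap at an angle $\alpha$ to $\bv$ fill a band of width $a\cos\alpha-2$, for $|\alpha|<\alpha_0$. All of them meet both end disks if
\[
\tfrac12(a\cos\alpha-2)+\tfrac{\sqrt3}{2}a|\sin\alpha|\le1 .
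\]
This says that $\cos(\pi/3-|\alpha|)\le\cos\alpha_0$, which holds because $2\alpha_0\le\pi/3$. There are six second neighbours, so
\begin{equation}\label{Pl}
P_l=\frac{6}{4\pi}\int_{-\alpha_0}^{\alpha_0}(a\cos\alpha-2)\,d\alpha=\frac6\pi(\tan\alpha_0-\alpha_0).
\end{equation}
At $w=0.2$ this is $0.0545$, against $0.0547$ from the fit. As $w\to0$ it behaves as $(2/\pi)w^{3/2}$, so (\ref{am2}) is of order $w^{3/4}$. The law $P_l\propto w^2$, introduced in \cite{AM} to recover the linear behaviour of $D$ \cite{Bu}, therefore does not hold.

We next estimate the probability of a very long flight, for any $w\in J$. For a fixed table this is standard \cite{Bl}, but we need errors that remain controlled as a corridor closes. Null sets are ignored.

Consider a flight from the disk at the origin in the direction $\be$. Minkowski's theorem gives a primitive $\bv$ with $|\bv\cdot\be^\perp|\le1$ and $0<\bv\cdot\be\le V$. Let $\alpha>0$ be the angle between $\bv$ and $\be$. Since $|\bv|>2$, we have $|\bv|\tan\alpha<2$. Let $z$ be the coordinate normal to $\bv$ that increases along the flight. The rows parallel to $\bv$ are centred on $z=jH$, where $H=V/|\bv|\ge c$.

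Between the abscissae of two successive centres in a row, $z$ changes by less than $2$. The flight therefore passes all the centres of a given row on the same side. It starts at a height $z_0\le1$, so applying this to a row at a bounded height above $5$ gives $r\sin\alpha\le C$.

For large $r$ the angle $\alpha$ is thus small. The flight must clear the disk at $\bv$, which requires $z_0\ge1-C\alpha$ and hence $\cos\varphi\le C\sqrt\alpha$. It then passes below the centres of the row $z=H$, so that
\[
r\sin\alpha\le d_{\bv}+C\sin\alpha .
\]
In particular $d_{\bv}>0$. Only finitely many directions $\theta_{\bv}$ of corridors occur for $w\in J$. We conclude that, for $\ell$ larger than a constant $\ell_0$,
\begin{equation}\label{loc}
r>\ell\quad\Longrightarrow\quad|\theta-\theta_{\bv}|\le C/\ell\ \text{ for some corridor},\qquad\cos\varphi\le C\ell^{-1/2}.
\end{equation}

Conversely, fix a corridor and a small angle $\alpha$ on either side of $\bv$. The lines that leave the origin disk and clear the disk at $\bv$ fill a band of width $|\bv|\sin\alpha$. They meet no disk before $z=H-1$, so $r\sin\alpha\ge d_{\bv}$. Hence $r=d_{\bv}/\sin\alpha+O(1)$ on this band. Integrating the width over $\sin\alpha<d_{\bv}/(\ell+O(1))$ and summing over the corridors and the two sides gives
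\begin{equation}\label{tail}
\mu(r>\ell)=\frac{2\bar rA}{\ell^2}\bigl(1+O(\ell^{-1})\bigr),\qquad\ell\ge\ell_0 .
\end{equation}
The same formula holds for $\rho$. Integrating it defines a function $D_0(w)$ through
\begin{equation}\label{D0}
\frac{\langle\min(r,R)^2\rangle}{4\bar r}=A\ln R+D_0+O(R^{-1}),
\end{equation}
and shows that
\begin{equation}\label{D0b}
\frac{\langle r^2;\rho\le R\rangle}{4\bar r}=A\ln R+D_0-\frac A2+O(R^{-1}).
\end{equation}
For $w\le w_\infty$ the flights are bounded, and $D_0$ is exactly the estimate (\ref{am1}).

\section{Correlations Between Flights}

Our dynamical input is the work of Demers and Zhang, \cite{DZ11} and \cite[Theorems 2.2 and 2.5]{DZ13}. Their horizon may be finite or infinite, and their constants depend only on bounds for the shortest flight and for the curvature and smoothness of the scatterers. They fix the periodic cell. After rescaling, a small change of $w$ is a small change in the perimeter of the disk, which is admitted in \cite[Remark 2.7(b)]{DZ13}. We may assume that $J$ is short, since finitely many short intervals cover it.

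A \emph{stable curve} is a short curve of bounded curvature whose slope $d\varphi/ds$ lies in a fixed negative range, chosen to contain $-1$. It must also lie in one of the strips $(k+1)^{-2}\le\pi/2-|\varphi|\le k^{-2}$, $k\ge k_0$, or in the remaining central region. Identify a function $f$ with the measure $f\mu$ and put $\cP_wf=f\circ T_w^{-1}$. There are Banach spaces $(\cB,\|\cdot\|)$ and $(\cB_*,|\cdot|_*)$, independent of $w\in J$, with the following properties.

\begin{enumerate}
\item[(i)] $C^1$ embeds continuously in $\cB$ and densely in $\cB_*$. The unit ball of $\cB$ is relatively compact in $\cB_*$. Also $|\langle h\rangle|\le C\|h\|$ and $\|fh\|\le C\|f\|_{C^1}\|h\|$.
\item[(ii)] $|\cP_w^nh|_*\le C|h|_*$ and $\|\cP_w^nh\|\le C\vartheta^n\|h\|+C|h|_*$.
\item[(iii)] For each $w$, $\cP_w^n$ tends to zero in operator norm on $\{h\in\cB:\langle h\rangle=0\}$.
\item[(iv)] The norm $|\cdot|_*$ is a supremum of integrals along stable curves $W$ against H\"older test functions. For the piecewise smooth functions used below, $|f|_*\le C\sup_W\int_W|f|$, and $\int_Wf\le C|f|_*$ when $f\ge0$.
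\end{enumerate}

The decay in (iii) is uniform in $w$. This is essentially \cite[Theorem 2.11]{DZ13}, and we check it for our family by the argument of Keller and Liverani \cite{KL}. By (\ref{loc}), a point reached by a flight longer than $\ell$ has $s-\varphi$ within $C/\ell$ of a corridor direction. Along a stable curve $s-\varphi$ changes at least as fast as arclength, so these points occupy a length at most $C/\ell$ of the curve. The other discontinuities of $T_w^{-1}$ lie on finitely many increasing curves. For fixed $\ell$, their $\epsilon$-neighbourhood occupies a length $O(\epsilon)$ of any stable curve. Away from these two sets, $T_{w'}^{-1}\to T_w^{-1}$ uniformly as $w'\to w$.

By (iv), $|\cP_{w'}f-\cP_wf|_*\to0$ for $f\in C^1$. By (i) and (ii), $\cP_{w'}^m\to\cP_w^m$ in the norm of operators from $\cB$ to $\cB_*$, for each $m$. If $\langle h\rangle=0$, then (ii) and (iii) give
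\[
\|\cP_{w'}^{2m}h\|\le C\vartheta^m\|h\|+C|\cP_{w'}^mh|_*\le\tfrac12\|h\|
\]
for a large $m$ and all $w'$ near $w$. Compactness of $J$ now yields
\begin{equation}\label{gap}
\|\cP_w^nh-\langle h\rangle\|\le C\vartheta^n\|h\| .
\end{equation}

To apply this to flights we must smooth them. A \emph{flight observable} is $r$, or a component of $\br$, multiplied by the indicator of $R'<\rho\le R$. We say that it is cut off at $R$, which may be infinite. The line through $x$ meets the disk at $\bv$ when $y_{\bv}=\sin\varphi+\bv\cdot\be^\perp$ lies in $(-1,1)$. The disks met are ordered by the values of $\bv\cdot\be$, which differ by at least $\sqrt{a^2-4}$. For the first one ahead,
\begin{equation}\label{rform}
r=\bv\cdot\be-\cos\varphi-\sqrt{1-y_{\bv}^2}.
\end{equation}

An observable $f$ cut off at a finite $R$ involves $O(R^2)$ disks. Moving $x$ by $\epsilon$ changes each $y_{\bv}$ by $O(R\epsilon)$. Outside a set of measure $O(R^3\epsilon)$, the disks met and their order are unchanged, and $f$ changes by $O(R\sqrt\epsilon)$. Mollification therefore gives $f_\epsilon$ with
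\[
|f_\epsilon|\le R,\qquad\|f_\epsilon\|_{C^1}\le CR/\epsilon,\qquad\|f-f_\epsilon\|_1\le CR^4\sqrt\epsilon .
\]

Let $F$ and $F'$ be products of flight observables, $p$ in all and cut off at $R$. Suppose that every collision index in $F'$ exceeds every index in $F$ by at least $g$. After smoothing, $\langle FF'\rangle$ is obtained by alternately multiplying by the $f_\epsilon$ and applying powers of $\cP_w$. We use (\ref{gap}) across the gap $g$, and (i) and (ii) elsewhere. The covariance of $F$ and $F'$ is then at most $C_p(R^p\epsilon^{-p}\vartheta^g+R^{p+3}\sqrt\epsilon)$. Taking $\epsilon=\vartheta^{g/2p}$ gives
\begin{equation}\label{mix}
|\langle FF'\rangle-\langle F\rangle\langle F'\rangle|\le C_pR^{p+3}\vartheta_p^{\,g},\qquad\vartheta_p<1 .
\end{equation}

The cutoff can be removed because two very long flights rarely occur together. Estimates of this kind are central for a fixed table \cite{SV,DC}, and a uniform one follows from (ii). Let $\ell$ and $\ell'$ be large. By (\ref{loc}) there is a smooth function $\chi\ge0$ of $s-\varphi$ such that $\chi\circ T\ge1$ on $\{r>\ell\}$ and $|\chi|_*\le C/\ell$. For $n\ge1$,
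\[
\mu(r_0>\ell,\ r_n>\ell')\le\langle\cP_w^{n-1}\chi;\ r>\ell'\rangle .
\]
Again by (\ref{loc}), the set $\{r>\ell'\}$ is covered by segments $s+\varphi=\theta$, with $\theta$ in a set of measure $C/\ell'$, lying in the strips $k\ge c\,\ell'^{1/4}$. The part of a segment in the $k$th strip is a stable curve on which $\cos\varphi\le k^{-2}$. The integral of $\cP_w^{n-1}\chi$ along it is at most $C/\ell$, by (ii) and (iv). Summing over $k$ and integrating over $\theta$ bounds the probability by $C\ell^{-1}\ell'^{-5/4}$.

Time reversal exchanges $\ell$ and $\ell'$. The geometric mean of the two bounds is
\begin{equation}\label{two}
\mu(r_0>\ell,\ r_n>\ell')\le C(\ell\ell')^{-9/8},\qquad n\ge1 .
\end{equation}
If either length is bounded this follows from (\ref{tail}), so it holds for all $\ell,\ell'\ge1$. Integration gives
\begin{equation}\label{ui}
\langle r_0r_n;\ \rho_0>R\ \text{or}\ \rho_n>R\rangle\le CR^{-1/8}.
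\end{equation}

Now let $f$ and $f'$ be any flight observables, one of which vanishes for $\rho\le R$. The choice $R=1$ imposes no restriction. Their covariance at lag $n\ge1$ is at most $CR^{-1/8}$ by (\ref{ui}). Cutting both off at $U$ and using (\ref{mix}) also bounds it by $C(U^{-1/8}+U^5\vartheta_2^n)$. With $U=\vartheta_2^{-n/6}$, the geometric mean of these bounds gives
\begin{equation}\label{cov}
|\langle f\,f'\circ T^n\rangle-\langle f\rangle\langle f'\rangle|\le CR^{-1/16}\vartheta^n,\qquad n\ge1 .
\end{equation}

Rotational symmetry makes $\br$ have mean zero on every range of $\rho$. We may therefore define
\begin{equation}\label{B}
B(w)=D_0(w)+\frac1{2\bar r}\sum_{n=1}^\infty\langle\br_0\cdot\br_n\rangle ,
\end{equation}
and the series converges exponentially, uniformly on $J$.

The function $B$ is continuous. Indeed, at any given spacing (\ref{rform}) shows that $\br_n(x)$ is continuous in $w$ for almost every $x$. Each term of the series is then continuous by (\ref{ui}), and $D_0$ is a uniform limit of continuous functions by (\ref{D0}).

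\section{Sums of Flights}

Let $t$ be large, $L=\lceil\ln^2t\rceil$ and $2\le R\le t$. For $m\le Ct$ put
\[
\bS_m=\bS_m^R=\sum_{j<m}\br_j\mathbf 1\{\rho_j\le R\},\qquad M_m=M_m^R=\max_{j\le m}|\bS_j^R| .
\]
By sixfold symmetry the covariance matrix of $\bS_m$ is a multiple of the identity. Equations (\ref{D0b}) and (\ref{cov}) give
\begin{equation}\label{var}
\langle|\bS_m^R|^2\rangle=4\bar rm\Bigl(A\ln R+B-\frac A2\Bigr)+O(mR^{-1/16}+1).
\end{equation}

For higher moments we use the method of cumulants, in the manner of \cite{BG}. A joint cumulant of $p$ terms vanishes when they split into two independent groups. By (\ref{mix}) it is therefore smaller than any power of $1/t$ if the ordered indices have a gap longer than $L$. There are at most $C_pmL^{p-1}$ other choices of indices. By H\"older's inequality each contributes at most $C_p\langle r^p;\rho\le R\rangle\le C_pR^{p-2}\ln t$. For vectors $|\boldsymbol\xi_j|\le1$ and $p\ge2$ we obtain
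\begin{equation}\label{cum}
\Bigl|\mathrm{cum}_p\sum_{j<m}\boldsymbol\xi_j\cdot\br_j\mathbf 1\{\rho_j\le R\}\Bigr|\le C_pmL^pR^{p-2}.
\end{equation}
Expanding moments in cumulants gives $\|\bS_m\|_p\le C_pL(m^{1/2}+m^{1/p}R^{1-2/p})$ for even $p$.

Every partial sum is made of aligned dyadic blocks, at most one of each length. Hence, as for any stationary sequence,
\begin{equation}\label{dyad}
\|M_m\|_p\le\sum_{2^i\le m}(m2^{-i})^{1/p}\|\bS_{2^i}\|_p ,
\end{equation}
and so
\begin{equation}\label{max}
\|M_m^R\|_p\le C_pL^2\bigl(m^{1/2}+m^{1/p}R^{1-2/p}\bigr).
\end{equation}

These estimates must be transferred from $\mu$ to $\nu$. The density $r/\bar r$ is bounded in $L^{3/2}(\mu)$, so for functions and events depending on $x$,
\begin{equation}\label{hold}
\|G\|_{L^p(\nu)}\le C\|G\|_{3p},\qquad\nu(E)\le C\mu(E)^{1/3}.
\end{equation}
If $\Pi$ is a product of $p$ sums of the type in (\ref{cum}), all restricted to $j\ge L$, then also
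\begin{equation}\label{forget}
\E\Pi=\langle\Pi\rangle+O(t^{-1}).
\end{equation}
To see this, note that the difference is the covariance of $\Pi$ with $r_0/\bar r$, and that $|\Pi|\le C_pt^{2p}$. Cutting $r_0$ off at $t^{2p+1}$ costs $O(t^{-1})$, and (\ref{mix}) then applies term by term with $g=L$.

Finally, let $N\le Ct$ be the number of collisions up to time $t$, and put $n=\lfloor t/\bar r\rfloor$ and $m=\lceil t^{3/4}\rceil$. If $|N-n|>m$, then either $r_1+\dots+r_{n+m-1}\le t$ or $r_0+\dots+r_{n-m-1}>t$. Cutting the flights off at $t$ changes these sums with probability $O(1/t)$ and changes their means by $O(1)$. Their variances are then $O(t\ln t)$, by (\ref{cov}). Chebyshev's inequality bounds the $\mu$-probability of both events by $Ct^{-1/3}$, and hence
\begin{equation}\label{clock}
\nu(|N-n|>m)\le Ct^{-1/9}.
\end{equation}

\section{The Mean Square Displacement}

Take $R=t^{0.51}$ and write $\Delta\br(t)=\bY+\bZ$. Here $\bY$ is accumulated during flights with $\rho\le R$, and $\bZ$ during the others.

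The vector $\bY$ differs from $\bS_N$ by parts of the flights in progress at times $0$ and $t$. By stationarity each part has mean square at most $\langle r^3;\rho\le R\rangle/\bar r\le CR$. Outside the event in (\ref{clock}) we have $|\bS_N-\bS_n|\le2M_{2m}\circ T^{n-m}$, and on it we use the bound $2M_{Ct}$. Equations (\ref{max}) and (\ref{hold}) give
\begin{align*}
\|\bS_N-\bS_n\|_{L^2(\nu)}&\le C\|M_{2m}\|_6+Ct^{-1/36}\|M_{Ct}\|_{12}\\
&\le CL^2\bigl(t^{3/8}+t^{1/8}R^{2/3}+t^{-1/36}R\bigr)\le Ct^{0.49}.
\end{align*}
The first $L$ terms contribute at most $C\|\bS_L\|_6\le CLR^{2/3}$. Thus $\bY$ is within $Ct^{0.49}$ of $\bS_n-\bS_L$ in $L^2(\nu)$. By (\ref{forget}) and (\ref{var}),
\begin{equation}\label{Y}
\E|\bY|^2=4t\Bigl(A\ln R+B-\frac A2\Bigr)+O(t^{0.99}L).
\end{equation}

For $\bZ$ we use stationarity of the flow directly. If $F$ and $G$ are observables along the trajectory, then
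\begin{multline}\label{palm}
\E\int_0^t\!\!\int_0^tF(u)G(u')\,du\,du'\\
=\frac1{\bar r}\sum_{|j|\le Ct}\Bigl\langle\int_{\text{flight }0}\int_{\text{flight }j}F(u)G(u')\,(t-|u-u'|)_+\,du'\,du\Bigr\rangle .
\end{multline}
Let $F$ and $G$ be velocity components, set to zero on flights with $\rho\le R$ and $\rho\le R'$ respectively. Each term with $j\ne0$ is at most $Ct\langle r_0r_j;\rho_0>R,\rho_j>R'\rangle$ in absolute value. By (\ref{tail}) and (\ref{cov}), their total is at most
\begin{equation}\label{off}
Ct\Bigl(\frac{t}{RR'}+R^{-1/16}\Bigr),
\end{equation}
which is $O(t^{0.99})$ when $R'\ge\sqrt t$.

The term $j=0$ in $\E|\bZ|^2$ is $\langle K_t(r);\rho>R\rangle/\bar r$, where
\[
K_t(\ell)=\int_0^\ell\!\!\int_0^\ell(t-|u-u'|)_+\,du\,du'=
\begin{cases}t\ell^2-\ell^3/3,&\ell\le t,\\ t^2\ell-t^3/3,&\ell\ge t.\end{cases}
\]
The leading part of (\ref{tail}) corresponds to the density $4\bar rA\ell^{-3}$, and
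\[
\int_R^\infty K_t(\ell)\,\ell^{-3}\,d\ell=t\ln\frac tR+\frac t2+\frac R3 .
\]
Since $0\le K_t'(\ell)\le2t\ell$, integration by parts shows that the error in (\ref{tail}) contributes $O(t/R)$. So does the difference between the conditions $\rho>R$ and $r>R$. Therefore
\begin{equation}\label{Z}
\E|\bZ|^2=4tA\Bigl(\ln\frac tR+\frac12\Bigr)+O(t^{0.99}).
\end{equation}

For the cross term, split $\bY=\bY_1+\bY_2$ according to whether $\rho\le\sqrt t$ or $\rho>\sqrt t$. No flight contributes to both $\bY_2$ and $\bZ$, so (\ref{off}) gives $\E(\bY_2\cdot\bZ)=O(t^{0.99})$. Next, $|\bY_1|\le M_{Ct}^{\sqrt t}+2\sqrt t$, so $\|\bY_1\|_{L^4(\nu)}\le CL^2\sqrt t$. We also have $\E|\bZ|\le t\,\nu(\rho>R)\le Ct^{0.49}$. Interpolating between this bound and (\ref{Z}),
\[
|\E(\bY_1\cdot\bZ)|\le\|\bY_1\|_{L^4(\nu)}\,\|\bZ\|_{L^1(\nu)}^{1/2}\,\|\bZ\|_{L^2(\nu)}^{1/2}\le CL^3t^{0.995}.
\]
When (\ref{Y}) and (\ref{Z}) are added, the cutoff $R$ cancels and leaves $4t(A\ln t+B)$.

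It remains to see that $B>0$ when $A=0$. We recall the usual argument, since it must include the threshold itself. If $B=0$, the sums $\br_0+\dots+\br_{m-1}$ are bounded in $L^2$ by (\ref{cov}). Leonov's criterion \cite{Le} then gives $\br=\mathbf g\circ T-\mathbf g$ with $\mathbf g\in L^2$. Consider the billiard on the torus $\mathbb R^2/2\Lambda$, with collision point $\mathbf q$. Choose $\mathbf k$ so that $e^{i\mathbf k\cdot\mathbf q}$ has the periods $2\Lambda$ but not all the periods $\Lambda$. The function $e^{i\mathbf k\cdot(\mathbf q-\mathbf g)}$ is invariant, and it changes sign under some translation in $\Lambda$. This contradicts the ergodicity of dispersing billiards \cite{Si}. We have proved the following.

\begin{theorem}\label{th1}
Let $A$ and $B$ be given by (\ref{A}) and (\ref{B}). For every compact $J\subset(0,\infty)$ there is a constant $C$ such that
\begin{equation}\label{main}
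|D(w,t)-A(w)\ln t-B(w)|\le Ct^{-1/250}\qquad(w\in J,\ t\ge2).
\end{equation}
The function $B$ is continuous on $(0,\infty)$. On $(0,w_\infty]$ it is positive and equals the diffusion coefficient.
\end{theorem}

By (\ref{D0}) and (\ref{cov}), the result can be put in the form of (\ref{am1}). For every $k\ge0$, uniformly on $J$,
\begin{equation}\label{approx}
D(w,t)=\frac{\langle\min(r,t)^2\rangle+2\sum_{n=1}^k\langle\br_0\cdot\br_n\rangle}{4\langle r\rangle}+O\bigl(\vartheta^k+t^{-1/250}\bigr).
\end{equation}
Thus the single-flight term contains all the divergence, and the neglected correlations add a bounded continuous function of $w$. The exponent $1/250$ has not been optimised.

\section{The Limiting Distribution}

Flights much longer than $\sqrt t$ contribute to the mean square displacement but are absent from a typical trajectory. The width of the distribution should therefore be governed by
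\begin{equation}\label{DG}
D_{\mathrm G}(w,t)=\tfrac12A(w)\ln t+B(w).
\end{equation}
Since $B$ is continuous, and positive where $A$ vanishes, $D_{\mathrm G}$ is comparable to $1+A\ln t$ for large $t$, uniformly on $J$. Let $t\to\infty$ with $w\in J$ varying arbitrarily, and put $b=\sqrt{2tD_{\mathrm G}}$. We consider the first $Ct$ flights and divide them at $R_0=\sqrt t/L^5$ and $R_1=\sqrt t\,L$.

For any $\epsilon>0$, (\ref{tail}) gives
\begin{equation}\label{big}
\mu\Bigl(\max_{j\le Ct}\rho_j>\epsilon b\Bigr)\le\frac{CA}{\epsilon^2(1+A\ln t)}\le\frac{C}{\epsilon^2\ln t}.
\end{equation}
The longest flight is thus $o(b)$ in probability. As $b\le R_1$, the flights with $\rho>R_1$ may be discarded.

Consider next the flights with $R_0<\rho\le R_1$. By (\ref{D0b}) and (\ref{cov}), their sum over $m$ successive collisions has variance at most $Cm(A\ln L+t^{-1/40})$. Divide the collisions into about $L^{21}$ blocks of equal length, and apply (\ref{dyad}) with $p=2$ to the block sums. The largest partial sum at the end of a block has mean square at most
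\[
Ct(\ln L)^2(A\ln L+t^{-1/40})=o(b^2).
\]

Two such flights rarely lie in one block. For a lag $j\le L$ we use (\ref{two}). For $j>L$, (\ref{cov}) gives $\mu(\rho_0>R_0,\rho_j>R_0)\le C(R_0^{-4}+\vartheta^j)$. The probability that some block contains two is therefore at most
\[
Ct\bigl(LR_0^{-9/4}+tL^{-21}R_0^{-4}+\vartheta^L\bigr)\longrightarrow0 .
\]
Together with (\ref{big}), this shows that all partial sums of these flights are $o(b)$ in probability, uniformly in the number of terms.

We are left with $\bS_m=\bS_m^{R_0}$. Because $A\ln L=o(1+A\ln t)$, equation (\ref{var}) becomes
\[
\langle|\bS_m|^2\rangle=4\bar rmD_{\mathrm G}(1+o(1))+O(1).
\]
Sums over disjoint intervals have covariance $O(1)$ by (\ref{cov}). After division by $b$, the cumulants of order $p\ge3$ are $O(L^{10-4p})$ by (\ref{cum}), and tend to zero. All joint moments of the process $u\mapsto\bS_{\lfloor ut/\bar r\rfloor}/b$ therefore converge to those of standard planar Brownian motion.

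For tightness, the second and fourth cumulants give
\[
\langle|\bS_m|^4\rangle\le C(mD_{\mathrm G})^2+CmL^4R_0^2 .
\]
Inserting this in (\ref{dyad}) gives $\|M_{\gamma t}\|_4\le C\sqrt\gamma\,b+o(b)$ for each fixed $\gamma>0$. Hence
\[
\limsup_{t\to\infty}\gamma^{-1}\mu(M_{\gamma t}>\epsilon b)\le C\gamma\epsilon^{-4},
\]
which is the standard tightness criterion for stationary increments \cite{Bi}.

Tightness and the negligibility of the longer flights pass from $\mu$ to $\nu$ by (\ref{hold}). The moments pass by (\ref{forget}), after removal of the first $L$ terms, whose sum is at most $LR_0=o(b)$. By (\ref{clock}) and monotonicity, the number of collisions up to time $ut$ is $ut/\bar r+o(t)$ in probability, uniformly for $0\le u\le1$. The incomplete first and last flights are negligible by (\ref{big}). This proves the second result.

\begin{theorem}\label{th2}
Let $t_j\to\infty$ and let $w_j$ be any sequence in a compact subset of $(0,\infty)$. In equilibrium at spacing $w_j$, the process
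\[
u\longmapsto\frac{\Delta\br(ut_j)}{\sqrt{2t_jD_{\mathrm G}(w_j,t_j)}},\qquad0\le u\le1,
\]
converges in distribution in $C([0,1],\mathbb R^2)$ to standard planar Brownian motion.
\end{theorem}

A constant sequence gives the normal limit theorem when $w<w_\infty$ and the superdiffusive one when $w>w_\infty$.

\section{Narrow corridor limit}

For $w_\infty\le w\le2$ only the six shortest lattice vectors carry corridors. Their width is $\sqrt3(w-w_\infty)/2$, so (\ref{A}) reduces to
\begin{equation}
A(w)=\frac{9(w+2)(w-w_\infty)^2}{4\pi\bigl(\sqrt3(w+2)^2-2\pi\bigr)}.
\end{equation}
As $w$ decreases to $w_\infty$ this behaves as $A_*(w-w_\infty)^2$, where
\[
A_*=\frac{9}{2\pi(8-\sqrt3\pi)}\approx0.560 .
\]

Theorem \ref{th1} shows that the diffusion coefficient does not diverge as the threshold is approached from below. It tends to the finite positive value $D_*=B(w_\infty)$, which is also the limit of the constant term from above.

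Now let $w\to w_\infty$ and $t\to\infty$ with $(w-w_\infty)_+^2\ln t\to\lambda<\infty$. The two theorems give
\begin{equation}
D(w,t)\longrightarrow D_*+A_*\lambda ,
\end{equation}
while $\Delta\br(ut)/\sqrt t$ converges to Brownian motion with diffusion coefficient
\begin{equation}
D_*+\tfrac12A_*\lambda .
\end{equation}
For $\lambda=0$ the corridors leave no trace in either limit. As $\lambda$ grows, the ratio of the two coefficients rises continuously from $1$ towards the factor $2$ of a fixed table. The logarithmic term in (\ref{main}) overtakes the constant term at a time $t_c$ with
\begin{equation}
\ln t_c\sim\frac{D_*}{A_*(w-w_\infty)^2}.
\end{equation}
At $w=0.35$, for example, $A\approx8.5\times10^{-4}$, and $A\ln t$ is still below $0.02$ at $t=10^{10}$.

This establishes, near the threshold of the triangular lattice, the long dominance of the normal term anticipated in \cite{CGLS2}. The square lattice studied there has narrow corridors only when the disks nearly touch, and we do not treat that limit.

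\section{Conclusion}

With the flights cut off at the observation time and their correlations restored, the estimate of Angstmann and Morriss becomes an approximation with a proved error at every spacing. The error is uniform through each opening of a corridor. The same two coefficients determine the limiting distribution, and so describe the full passage from normal diffusion to superdiffusion.

For a fixed $w<w_\infty$ the series for $B$ is the classical Green--Kubo formula, and we have not summed it in closed form. Our constants are not numerically explicit and are not controlled as $w\to0$. Effective values for them would turn (\ref{approx}) into certified numerical bounds.

\begin{thebibliography}{99}

\bibitem{MZ} J. Machta, R. Zwanzig, Phys. Rev. Lett. 50 (1983) 1959.

\bibitem{KD} R. Klages, C. Dellago, J. Stat. Phys. 101 (2000) 145.

\bibitem{KK} R. Klages, N. Korabel, J. Phys. A 35 (2002) 4823.

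\bibitem{GS} T. Gilbert, D. P. Sanders, Phys. Rev. E 80 (2009) 041121.

\bibitem{AM} C. Angstmann, G. P. Morriss, An analytic approximation to the diffusion coefficient for the periodic Lorentz gas, arXiv:1202.2904 (2012).

\bibitem{BS} L. A. Bunimovich, Ya. G. Sinai, Commun. Math. Phys. 78 (1981) 479.

\bibitem{BSC} L. A. Bunimovich, Ya. G. Sinai, N. I. Chernov, Russ. Math. Surv. 46(4) (1991) 47.

\bibitem{BBM} N. Chernov, D. Dolgopyat, Brownian Brownian motion I, Mem. Amer. Math. Soc. 198 (2009), no. 927.

\bibitem{Bl} P. M. Bleher, J. Stat. Phys. 66 (1992) 315.

\bibitem{SV} D. Sz\'asz, T. Varj\'u, J. Stat. Phys. 129 (2007) 59.

\bibitem{DC} D. I. Dolgopyat, N. I. Chernov, Russ. Math. Surv. 64 (2009) 651.

\bibitem{De} C. P. Dettmann, J. Stat. Phys. 146 (2012) 181.

\bibitem{BCD} P. B\'alint, N. Chernov, D. Dolgopyat, Convergence of moments for dispersing billiards with cusps, Contemp. Math. 698 (2017) 35.

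\bibitem{CGLS1} G. Cristadoro, T. Gilbert, M. Lenci, D. P. Sanders, Phys. Rev. E 90 (2014) 022106.

\bibitem{CGLS2} G. Cristadoro, T. Gilbert, M. Lenci, D. P. Sanders, Phys. Rev. E 90 (2014) 050102(R).

\bibitem{Za} L. Zarfaty, A. Peletskyi, I. Fouxon, S. Denisov, E. Barkai, Phys. Rev. E 98 (2018) 010101(R).

\bibitem{BBT} P. B\'alint, H. Bruin, D. Terhesiu, Probab. Theory Relat. Fields 186 (2023) 159.

\bibitem{DZ13} M. F. Demers, H.-K. Zhang, A functional analytic approach to perturbations of the Lorentz gas, Commun. Math. Phys. 324 (2013) 767. Theorem numbers refer to arXiv:1210.1261.

\bibitem{Bu} L. A. Bunimovich, Sov. Phys. JETP 62 (1985) 842.

\bibitem{DZ11} M. F. Demers, H.-K. Zhang, Spectral analysis of the transfer operator for the Lorentz gas, J. Mod. Dyn. 5 (2011) 665.

\bibitem{KL} G. Keller, C. Liverani, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999) 141.

\bibitem{BG} M. Bj\"orklund, A. Gorodnik, J. Anal. Math. 141 (2020) 457.

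\bibitem{Le} V. P. Leonov, Theory Probab. Appl. 6 (1961) 87.

\bibitem{Si} Ya. G. Sinai, Russ. Math. Surv. 25(2) (1970) 137.

\bibitem{Bi} P. Billingsley, Convergence of Probability Measures, 2nd ed., Wiley, New York, 1999.

\end{thebibliography}

\end{document}
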